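\documentclass{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PT}{{\rm (T)}}
\newcommand{\PE}{{\rm (E)}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The max-plus cyclicity theorem]{The max-plus cyclicity theorem: optimal hypothesis and optimal coupling times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the cyclicity theorem for infinite max-plus matrices under a condition weaker than the tightness condition of Akian, Gaubert and Walsh. The new condition holds on an open dense set of irreducible matrices. It is necessary if the conclusion is to survive lowering the entries and changing finitely many of them. We also find the leading term of the largest coupling time. For $N\times N$ matrices with integer entries in an interval of length $W$, it is $\frac{2}{27}N^3W$, whereas earlier bounds are of order $N^4W$.
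\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a set, finite or not, and let $A=(A_{ij})_{i,j\in S}$ have entries in $\R\cup\{-\infty\}$. We study the numbers
\[
A^n_{ij}:=\sup_{i_0=i,\,i_1,\dots,\,i_n=j}\ (A_{i_0i_1}+\dots+A_{i_{n-1}i_n}),
\]
and ask whether there are integers $\sigma_{ij}\ge1$ and $n_{ij}\ge 0$ such that
\begin{equation}\label{e-cyc}
A^{n+\sigma_{ij}}_{ij}=\sigma_{ij}\,\rho(A)+A^n_{ij}\qquad\text{for all }n\ge n_{ij}.
\end{equation}
Here $\rho(A)$ is the supremum of the mean weights of circuits, assumed finite. When \eqref{e-cyc} holds for all $i,j$, we call $A$ \emph{cyclic} and the $n_{ij}$ its \emph{coupling times}. The matrix $A^n$ is the $n$th power of $A$ over the max-plus semiring. We keep the ordinary notation for scalars, and put $\tA:=A-\rho(A)$, $A^*:=\sup_{n\ge0}A^n$ and $A^+:=\sup_{n\ge1}A^n$.

In optimal control, $A^n_{ij}$ is the value of a deterministic problem with horizon $n$. For discrete event systems, \eqref{e-cyc} describes the steady regime, and the coupling times measure how long it takes to reach it \cite{bcoq}.

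Finite irreducible matrices are cyclic, by a theorem of Cohen, Dubois, Quadrat and Viot \cite{cdqv}. Their coupling times are usually estimated in terms of three quantities: the size $N$, the difference $\|A\|$ between the largest and smallest finite entries, and the gap $\Delta$ between $\rho(A)$ and the best mean of a circuit without critical nodes. Hartmann and Arguelles \cite{ha} obtained the bound $\max(2N^2,2N^2\|A\|/\Delta)$, and gave examples with coupling time about $N^2\|A\|/(9\Delta)$. Merlet, Nowak and Sergeev \cite{mns} lowered the constant in the second term from $2$ to $1$. Bounds involving further parameters are in \cite{bg,agw,cfn,kmns}, and \cite{nc} is a survey.

For integer matrices $1/\Delta$ can be of order $N^2$, so these estimates give $O(N^4\|A\|)$. We know of no better bound in terms of $N$ and $\|A\|$. Charron-Bost, F\"ugger and Nowak \cite{cfn} proved the tight bound $O(N^3\|A\|)$ for the orbit of a fixed vector with finite entries, but their passage from orbits to matrices costs a factor $N$.

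The theory for infinite $S$ is due to Akian, Gaubert and Walsh \cite{agw}. They say that $A$ has \emph{Property \PT} if, for all $i,j$, the map $k\mapsto A^*_{ik}+A^*_{kj}$ omits the value $+\infty$ and has finite super-level sets. Their cyclicity theorem \cite[Th.~7.4]{agw} states that $A$ is cyclic if it is irreducible, has a critical node, and $\tA$ has Property \PT. This excludes, for instance, every infinite matrix with bounded real entries. Related conditions at infinity are used to produce eigenvectors in \cite{mpn} and maximizing measures in \cite{bf,velozo}.

In this paper we determine how far the hypothesis of this theorem can be relaxed, and how large the coupling times can be.

Section~\ref{s-paths} contains preliminaries on paths. In Section~\ref{s-escape} we attach to each pair $(i,j)$ an \emph{escape value} $e_{ij}(A)$. It is the best weight of paths from $i$ to $j$ that stay near infinity for a long time. Property \PE\ requires all escape values to be $-\infty$. Thus \PT\ penalizes any visit near infinity, while \PE\ penalizes only long ones.

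In Section~\ref{s-cyc} we show that, if $A^*_{ij}<+\infty$, the sequence $\max(\beta,A^n_{ij})$ is ultimately periodic for every $\beta>e_{ij}(A)$, with no other assumption on $A$ (Theorem~\ref{t-level}). The cyclicity and turnpike theorems of \cite{agw} follow with \PE\ in place of \PT, and with a recurrent node in place of a critical one (Theorem~\ref{t-cyc}).

Section~\ref{s-conv} contains the converses. The level $e_{ij}(A)$ is exact: below it, periodicity is destroyed by an arbitrarily small decrease of the entries (Theorem~\ref{t-conv}). This leads to a characterization of Property \PE\ (Theorem~\ref{t-iff}). We also identify the interior of the set of irreducible cyclic matrices and show that it is dense (Theorem~\ref{t-stable}).

In Section~\ref{s-coupling} we bound the coupling times of an irreducible $N\times N$ matrix by
\[
N^2+\frac{(N+4)^2\,\|A\|}{8\Delta}\quad\text{in general, and by}\quad
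N^2+\frac{2}{27}(N+1)^3\,\|A\|\quad\text{for integer entries}
\]
(Theorem~\ref{t-upper}). Both constants, $1/8$ and $2/27$, are optimal (Theorem~\ref{t-lower}). The bounds apply to infinite matrices through finite models (Corollary~\ref{c-inf}).

\section{Paths and positive recurrent nodes}\label{s-paths}
The graph $G(A)$ has node set $S$ and an arc $i\to j$ of weight $A_{ij}$ whenever $A_{ij}>-\infty$. The matrix $A$ is \emph{irreducible} if this graph is strongly connected. Paths may repeat nodes. A path $p$ has length $|p|$ and weight $|p|_A$. A \emph{circuit} is a closed path of positive length. Every path splits into an elementary path and elementary circuits, and a circuit can be inserted into any path that it meets. In sums, $-\infty$ is absorbing.

When $\rho(A)\in\R$, the circuits of mean $\rho(A)$ and their nodes are called \emph{critical}. A node $k$ is \emph{recurrent} if $\tA^+_{kk}=0$. If $A$ is irreducible and $\rho(A)\le0$, then $A^*_{ij}+A^*_{ji}\le0$, so all the entries of $A^*$ are real.

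\begin{definition}[Positive recurrence]
A node $k$ is \emph{positive recurrent for $A$} if $A^*_{kk}=0$ and $A^n_{kk}=0$ for some $n\ge1$. Its \emph{period} $\sigma(k)$ is the gcd of these $n$. For such a node we set
\begin{equation}\label{e-Q}
Q^k_{ij}(n):=\sup\{A^a_{ik}+A^b_{kj}\mid a,b\ge0,\ a+b\equiv n \bmod \sigma(k)\}.
\end{equation}
\end{definition}

The function $Q^k_{ij}$ has period $\sigma(k)$. The set of $m$ with $A^m_{kk}=0$ is closed under addition, so it contains all large multiples of $\sigma(k)$. For these $m$ we have $A^{a+m}_{ik}\ge A^a_{ik}$. It follows that \emph{the modulus $\sigma(k)$ in \eqref{e-Q} may be replaced by any of its positive multiples}.

When $\rho(A)=0$, critical nodes are positive recurrent, and positive recurrent nodes are recurrent. Under Property \PT\ the three notions agree, and $\sigma(k)$ is the cyclicity of the critical class of $k$ \cite[Prop.~4.8 and Th.~4.9]{agw}.

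The next two lemmas are essentially due to Hartmann and Arguelles \cite{ha}; see also \cite{cfn,mns}. They rest on the pigeonhole principle: any $d$ integers have a nonempty subfamily whose sum is divisible by $d$.

\begin{lemma}\label{l-reduce}
Let $p$ be a path with at most $N$ distinct nodes, let $k$ be one of them, and let $d\ge1$. By deleting circuits from $p$, one can obtain a path $\hat p$ through $k$ such that $|\hat p|\equiv|p|\bmod d$ and $|\hat p|\le(d+1)N-1$.
\end{lemma}
\begin{proof}
Mark one visit to $k$. If some node is visited at least $d+2$ times, its successive visits delimit at least $d+1$ circuits. At most one of these has the marked visit in its interior. Among the others, delete a nonempty family whose total length is divisible by $d$. The new path still contains $k$. Repeat until each node is visited at most $d+1$ times.
\end{proof}

\begin{lemma}\label{l-pump}
Let $M$ be an $N\times N$ matrix with $\rho(M)\le0$, and let $k$ lie on an elementary circuit of weight $0$ and length $g$. If $n\ge N^2$ and $a+b\equiv n\bmod g$, then $M^n_{ij}\ge M^a_{ik}+M^b_{kj}$.
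\end{lemma}
\begin{proof}
Take a path $p$ from $i$ to $j$ through $k$, of length $a+b$, and apply Lemma~\ref{l-reduce} with $d=g$. Then $|\hat p|_M\ge|p|_M$ and $|\hat p|-g\le g(N-1)+N-1<n$. Hence $n-|\hat p|$ is a nonnegative multiple of $g$. Inserting copies of the circuit brings the length to $n$ without changing the weight.
\end{proof}

\section{Escape values and finite models}\label{s-escape}
Let $F\subset S$ be finite and let $L\ge1$. A path is \emph{$(F,L)$-escaping} if $L$ consecutive terms of its sequence of nodes lie outside $F$. Let $E_{ij}(F,L)$ be the supremum of the weights of the $(F,L)$-escaping paths from $i$ to $j$. It does not increase when $F$ or $L$ grows.

\begin{definition}[Property \PE]
The \emph{escape value} of the pair $(i,j)$ is
\[
e_{ij}(A):=\inf_{F,L}E_{ij}(F,L).
\]
The matrix $A$ \emph{has Property \PE} if $A^*_{ij}<+\infty$ and $e_{ij}(A)=-\infty$ for all $i,j$.
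\end{definition}

Clearly $B\le A$ implies $e_{ij}(B)\le e_{ij}(A)$. We write $A\oplus I$ for the matrix obtained by replacing each $A_{kk}$ by $\max(A_{kk},0)$.

\begin{prop}\label{p-TE}
The matrix $A$ has Property \PT\ if and only if $A\oplus I$ has Property \PE. In particular, \PT\ implies \PE. The two properties are equivalent if finitely many arcs leave each node.
\end{prop}
\begin{proof}
We have $(A\oplus I)^*=A^*$, and in $G(A\oplus I)$ a path can wait at any node without loss. So, for $A\oplus I$, we have $E_{ij}(F,L)=\sup_{k\notin F}(A^*_{ik}+A^*_{kj})$. This proves the first assertion. The second follows because $A\le A\oplus I$.

Now assume \PE, fix $\beta\in\R$, and choose $F\ni i$ and $L$ with $E_{ij}(F,L)<\beta-1$. A node $k$ with $A^*_{ik}+A^*_{kj}\ge\beta$ lies on a non-escaping path starting at $i$. It is therefore reached from $F$ in fewer than $L$ steps. If finitely many arcs leave each node, there are finitely many such $k$.
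\end{proof}

\begin{example}
Let $S=\N$, with arcs $0\to k$ of weight $0$ and $k\to0$ of weight $-1/k$ for $k\ge1$. Then $\rho(A)=0$, there is no critical node, and \PT\ fails. No path is $(\{0\},2)$-escaping, so \PE\ holds. The node $0$ is positive recurrent with period $2$.
\end{example}

In \cite[\S7]{agw}, the entry $(i,j)$ is studied by passing to a finite submatrix. We pass instead to a finite matrix that records only the visits to $F$. An \emph{$F$-excursion} is a path of positive length with both ends in $F$ and no interior node in $F$.

Assume that $A^*$ has no entry $+\infty$. For $a,b\in F$ and $1\le s\le L$, let $w_s(a,b)<+\infty$ be the supremum of the weights of the $F$-excursions of length $s$ from $a$ to $b$. The \emph{finite model} of $A$ attached to $(F,L)$ is the matrix $M$ indexed by $F\times\{0,\dots,L-1\}$, with $(a,0)$ identified with $a$, given by
\[
M_{a,(b,s-1)}:=w_s(a,b)\quad(1\le s\le L),\qquad M_{(b,s),(b,s-1)}:=0\quad(1\le s<L).
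\]
Its other entries are $-\infty$. This is the usual way of removing delays from an event graph \cite{bcoq}.

\begin{lemma}\label{l-model}
For $a,b\in F$, the number $M^n_{ab}$ is the supremum of the weights of the paths of $G(A)$ from $a$ to $b$, of length $n$, that are not $(F,L)$-escaping. Every circuit of $G(M)$ meets $F$, and $\rho(M)\le0$. If $i,j\in F$ and $E_{ij}(F,L)\le\beta$, then
\begin{equation}\label{e-model}
M^n_{ij}\le A^n_{ij}\le\max(\beta,M^n_{ij})\qquad\text{for all }n\ge0.
\end{equation}
\end{lemma}
\begin{proof}
The non-escaping paths between nodes of $F$ are the concatenations of $F$-excursions of length at most $L$. The paths of $G(M)$ between nodes of $F$ are the concatenations of blocks $a\to(b,s-1)\to\dots\to(b,0)$, of length $s$ and weight $w_s(a,b)$. This gives the first assertion, and \eqref{e-model} follows. Outside $F$ the second coordinate decreases along each arc, so every circuit meets $F$. Finally, $M^n_{aa}\le A^*_{aa}=0$ for $a\in F$.
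\end{proof}

\section{Cyclicity theorem}\label{s-cyc}
Our first result requires neither irreducibility nor tightness.

\begin{theorem}[Periodicity above the escape value]\label{t-level}
Let $A^*_{ij}<+\infty$, and let $\beta>e_{ij}(A)$ be real. There is a finite, possibly empty, set $K$ of positive recurrent nodes such that, for all large $n$,
\[
\max(\beta,A^n_{ij})=\max\Big(\beta,\ \max_{k\in K}Q^k_{ij}(n)\Big).
\]
In particular, the left-hand side is ultimately periodic.
\end{theorem}
\begin{proof}
We may assume that $A^*_{ij}>-\infty$ and delete the nodes that lie on no path from $i$ to $j$. Then $A^*$ has no entry $+\infty$, because $A^*_{ia}+A^*_{ab}+A^*_{bj}\le A^*_{ij}$. Choose $F\ni i,j$ and $L$ with $E_{ij}(F,L)\le\beta$, and let $M$ be the finite model. Let $K$ consist of the nodes $k\in F$ lying on an elementary circuit of $G(M)$ of weight $0$, and let $g_k$ be the length of such a circuit. Since $0\le M^{g_k}_{kk}\le A^{g_k}_{kk}\le0$, each $k\in K$ is positive recurrent for $A$, and $\sigma(k)$ divides $g_k$.

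Suppose that $A^n_{ij}>\beta$. By \eqref{e-model}, some path $q$ of $G(M)$ from $i$ to $j$ has length $n$ and weight $A^n_{ij}$. Split $q$ into an elementary path and elementary circuits. As $M$ is finite and $|q|_M>\beta$, the number of these circuits having negative weight is bounded independently of $n$. For large $n$, one of them therefore has weight $0$. It meets $F$, so $q$ visits a node $k\in K$, and $A^n_{ij}=|q|_M\le Q^k_{ij}(n)$.

Conversely, suppose that $k\in K$, $n\ge(|F|L)^2$ and $Q^k_{ij}(n)>\beta$. The number $Q^k_{ij}(n)$ is the supremum of the weights of the paths from $i$ to $j$ through $k$ whose length is congruent to $n$ modulo $g_k$. Such a path is not escaping if its weight exceeds $\beta$. Its weight is then at most $M^a_{ik}+M^b_{kj}$, for some $a,b$ with $a+b\equiv n\bmod g_k$. Lemma~\ref{l-pump} gives $Q^k_{ij}(n)\le M^n_{ij}\le A^n_{ij}$.
\end{proof}

\begin{theorem}[Cyclicity and turnpike theorem]\label{t-cyc}
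Let $A$ be irreducible with $\rho(A)\in\R$, and let $\tA$ have Property \PE. If there is no recurrent node, then $\tA^n_{ij}\to-\infty$ for all $i,j$. Otherwise, every recurrent node is positive recurrent for $\tA$, and the following hold for all $i,j$.
\begin{enumerate}
\item[(a)] There is a finite set $K$ of recurrent nodes such that, for all large $n$,
\begin{equation}\label{e-formula}
\tA^n_{ij}=\max_{k\in K}Q^k_{ij}(n),
\end{equation}
where $Q^k$ is computed for $\tA$. Thus \eqref{e-cyc} holds with $\sigma_{ij}=\operatorname{lcm}_{k\in K}\sigma(k)$.
\item[(b)] There is a constant $m_{ij}$ such that, for every $n$, any path from $i$ to $j$ of length $n$ and weight $A^n_{ij}$ makes at most $m_{ij}$ visits to non-critical nodes.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\rho(A)=0$. If there is no recurrent node, the set $K$ in Theorem~\ref{t-level} is empty for every $\beta$, whence $A^n_{ij}\to-\infty$.

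Let $k_0$ be recurrent. For each $m\ge1$, some circuit through $k_0$ has weight at least $-1/m^2$. Repeating it $m$ times shows that $\limsup_nA^n_{k_0k_0}=0$. The sequence $\max(-1,A^n_{k_0k_0})$ is ultimately periodic by Theorem~\ref{t-level}. Hence $A^g_{k_0k_0}=0$ for some $g\ge1$, and $k_0$ is positive recurrent.

(a) Let $P$ be the set of $n\ge0$ that are congruent modulo $g$ to the length of a path from $i$ to $j$. Into such a path we can insert $g$ copies of a circuit through $i$ and $k_0$. So each class of $P$ modulo $g$ contains a number $a+b$ with $A^a_{ik_0}+A^b_{k_0j}>-\infty$. This quantity is a lower bound for $A^{a+b+mg}_{ij}$, for all $m\ge0$. There is therefore a real $\beta$ such that
\begin{equation}\label{e-beta}
A^n_{ij}>\beta\ \text{ for all large }n\in P,\qquad A^n_{ij}=-\infty\ \text{ for }n\notin P.
\end{equation}
Theorem~\ref{t-level} now gives \eqref{e-formula} for large $n\in P$. For $n\notin P$ both sides of \eqref{e-formula} are $-\infty$, as one sees by computing $Q^k_{ij}(n)$ with the modulus $g\sigma(k)$.

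(b) It suffices to treat large $n$. Choose $F\ni i,j$ and $L$ with $E_{ij}(F,L)\le\beta$. An optimal path $p$ has weight greater than $\beta$, so it is a concatenation of $F$-excursions of length at most $L$. By optimality, each of them attains the corresponding $w_s(a,b)$. Regard $p$ as a path on the node set $F$ whose arcs are these excursions. It splits into one path and some circuits, each made of at most $|F|$ excursions. The weights of these pieces belong to a finite set independent of $p$. Since $|p|_A>\beta$, boundedly many of the circuits have negative weight. The remaining ones are critical circuits of $G(A)$.
\end{proof}

\begin{remark}\label{r-local}
Under Property \PT, statements (a) and (b) give back the periodicity and turnpike properties of \cite[Th.~7.4 and~7.5]{agw}. The proof also gives a local statement. Once $\tA$ has a positive recurrent node, Property \PE\ is used only to ensure that $e_{ij}(\tA)<\beta$. So (a) and (b) hold for a given pair $(i,j)$ whenever $e_{ij}(\tA)$ is less than the lower limit of the finite terms of the sequence $\tA^n_{ij}$.
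\end{remark}

\begin{example}
Let $S=\N$, with a loop of weight $0$ at $0$, arcs $k\to k+1$ of weight $0$ for $k\ge0$, and arcs $k\to0$ of weight $-2+1/k$ for $k\ge1$. Then $\rho(A)=0$ and $e_{ij}(A)=-2$, so both \PT\ and \PE\ fail. But $A^n_{ij}\ge-2+1/\max(i,1)$ for large $n$, so $A$ is cyclic by Remark~\ref{r-local}.
\end{example}

\section{Converse and stability theorems}\label{s-conv}
For fixed $i,j$ we write $h(B):=\limsup_nB^n_{ij}$. This is the Peierls barrier of weak KAM theory, up to sign.

\begin{theorem}[Exactness of the escape value]\label{t-conv}
Let $A^*_{ij}<+\infty$ and $e_{ij}(A)>-\infty$. For every $\varepsilon>0$ there is a matrix $B$ with $A-\varepsilon\le B\le A$ such that $h(B)\ge e_{ij}(A)-\varepsilon$ and $B^n_{ij}>h(B)$ for infinitely many $n$.
\end{theorem}

An ultimately periodic sequence exceeds its upper limit only finitely often. Theorems~\ref{t-level} and~\ref{t-conv} therefore show that, whenever $A^*_{ij}<+\infty$,
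\[
e_{ij}(A)=\inf\{\beta\in\R\mid \max(\beta,B^n_{ij})\text{ is ultimately periodic for every }B\le A\}.
\]
The next theorem is a converse within the setting of \cite[Th.~7.4]{agw}.

\begin{theorem}[Characterization of Property \PE]\label{t-iff}
Let $A$ be irreducible with $\rho(A)\le0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ has Property \PE;
\item[(ii)] every irreducible matrix $B$ that has $\rho(B)=0$, has a critical node, and satisfies $B_{ab}\le A_{ab}$ for all but finitely many pairs $(a,b)$, is cyclic.
\end{enumerate}
\end{theorem}

By Proposition~\ref{p-TE}, if finitely many arcs leave each node, then (ii) is equivalent to Property \PT\ itself.

We also consider perturbations of both signs. For $\eta:S\to\R$, let $A-\eta$ be the matrix with entries $A_{ab}-\eta_a$. Let $\one_F$ be the function equal to $1$ on $F$ and to $0$ elsewhere, and put
\[
\rho_\infty(A):=\inf\{\rho(A-t\one_F)\mid F\text{ finite},\ t>0\}.
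\]
Let $\mathcal I$ be the set of irreducible matrices on $S$ with $\rho(A)\in\R$. We give it the uniform distance, matrices with different graphs being infinitely far apart.

\begin{theorem}[Stability theorem]\label{t-stable}
The interior in $\mathcal I$ of the set of cyclic matrices is $\{A\in\mathcal I\mid\rho_\infty(A)<\rho(A)\}$. This set is dense in $\mathcal I$. For each of its elements $A$, there is a recurrent node and $\tA$ has Property \PE.
\end{theorem}

The inequality $\rho_\infty<\rho$ is modelled on the gap conditions of \cite{mpn,velozo}. The density statement parallels a theorem of Cyr and Sarig \cite{cs} on Ruelle operators.

The proofs use three lemmas. The first shows that every visit to every node can be penalized while long paths keep almost the escape value.

\begin{lemma}\label{l-eta}
Let $A^*_{ij}<+\infty$, $e:=e_{ij}(A)>-\infty$ and $\varepsilon>0$. There is a function $\eta:S\to(0,\varepsilon]$ such that $h(A-\eta)\ge e-\varepsilon$.
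\end{lemma}
\begin{proof}
Put $F_0:=\emptyset$. Given $F_{m-1}$, choose an $(F_{m-1},m)$-escaping path $p_m$ from $i$ to $j$ of weight at least $e-1/m$. Its circuits have weight at most $0$, because $A^*_{ij}<+\infty$. So we may assume that the parts of $p_m$ before and after the $m$ consecutive outside nodes are elementary. Then $p_m$ visits each node of $F_{m-1}$ at most twice. Let $F_m$ be the union of $F_{m-1}$ and the nodes of $p_m$.

Set $\eta:=\varepsilon2^{-m-1}/(|p_m|+1)$ on $F_m\setminus F_{m-1}$, and $\eta:=\varepsilon$ outside all the $F_m$. Subtracting $\eta$ lowers the weight of $p_m$ by at most $\varepsilon2^{-m-1}+2\sum_{l<m}\varepsilon2^{-l-1}\le\varepsilon$. Since $|p_m|\to\infty$, the result follows.
\end{proof}

\begin{lemma}\label{l-osc}
Let $A^*_{ij}<+\infty$, let $\eta:S\to(0,+\infty)$, and assume that $B_0:=A-\eta$ satisfies $h(B_0)>-\infty$. For every $\varepsilon>0$ there is a matrix $B$ with $B_0-\varepsilon\le B\le B_0$ such that $h(B)=h(B_0)-\varepsilon$ and $B^n_{ij}>h(B)$ for infinitely many $n$.
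\end{lemma}
\begin{proof}
Let $F\ni i$ be finite, and let $C\le B_0$ have $h(C)>-\infty$. For $t\ge0$, let $C(t)$ be obtained from $C$ by subtracting $t$ from the weight of each arc going from $F$ to $S\setminus F$. Put $\varphi(t):=h(C(t))$. We first study $\varphi$.

A path from $i$ to $j$ with $|p|_C\ge\beta$ has at most $c_\beta:=(A^*_{ij}-\beta)/\min_F\eta$ arcs starting in $F$. If its length exceeds $c_\beta$, it must leave $F$, so it uses between $1$ and $c_\beta$ of the modified arcs. The upper estimate, with $\beta=\varphi(0)-1$, and the lower one, with $\beta\to-\infty$, give
\[
\varphi(0)-c_{\varphi(0)-1}\,t\ \le\ \varphi(t)\ \le\ \varphi(0)-t.
\]
Thus $\varphi$ is finite, and continuous at $0$. It is convex, being an upper limit of suprema of affine functions, so it is continuous on $[0,+\infty)$. Consequently, for each $\delta>0$ there is $t\in(0,\delta]$ with $\varphi(t)=\varphi(0)-\delta$.

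Now let $\delta_m:=\varepsilon2^{-m}$ and $F_0:=\emptyset$. Given $B_{m-1}$ and $F_{m-1}$, choose a path $p_m$ from $i$ to $j$ with
\[
|p_m|\ge m,\qquad |p_m|_{B_{m-1}}>h(B_{m-1})-\delta_m.
\]
Let $F_m$ be the union of $F_{m-1}$ and the nodes of $p_m$. Apply the preceding paragraph with $C=B_{m-1}$, $F=F_m$ and $\delta=\delta_m$, and put $B_m:=C(t)$. Then $h(B_m)=h(B_{m-1})-\delta_m$.

The matrices $B_m$ decrease to a matrix $B\ge B_0-\varepsilon$. The arcs of $p_m$ have both ends in $F_m$, so they are not modified at step $m$ or later. Hence
\[
|p_m|_B=|p_m|_{B_{m-1}}>h(B_m)\ge h(B).
\]
Since $|p_m|\to\infty$ and $h(B_m)\to h(B_0)-\varepsilon$, both conclusions follow.
\end{proof}

\begin{lemma}\label{l-exc}
Assume that $A^*$ has no entry $+\infty$, and let $F_0\ni i,j$ be finite. For $a,b\in F_0$, define $e^0_{ab}(A)$ like $e_{ab}(A)$, but using only $F_0$-excursions. Then
\[
e_{ij}(A)\le\max_{a,b\in F_0}\big(A^*_{ia}+e^0_{ab}(A)+A^*_{bj}\big).
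\]
Moreover, $e^0_{ab}(A)$ depends only on the entries of $A$ having an index outside $F_0$, and it is nondecreasing in them.
\end{lemma}
\begin{proof}
Let $F\supset F_0$. On a path from $i$ to $j$, any $L$ consecutive nodes outside $F$ lie in a single $F_0$-excursion. This gives the corresponding inequality for each $(F,L)$. The infimum over $(F,L)$ commutes with the finite maximum, by monotonicity. Finally, an escaping $F_0$-excursion has an interior node, so each of its arcs has an end outside $F_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-conv}]
Apply Lemma~\ref{l-eta} and then Lemma~\ref{l-osc}, each with $\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-iff}]
Assume (i), and let $B$ be as in (ii). Let $F_0$ contain $i$, $j$ and the indices of the exceptional pairs. Then $e^0_{ab}(B)\le e_{ab}(A)=-\infty$ for all $a,b\in F_0$. By Lemma~\ref{l-exc}, $B$ has Property \PE, and by Theorem~\ref{t-cyc} it is cyclic.

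Assume that (i) fails, so that $e_{ij}(A)>-\infty$ for some $i,j$. Then $S$ is infinite. Choose $F_0\ni i,j$ with at least three elements. By Lemma~\ref{l-exc}, $e^0_{ab}(A)>-\infty$ for some $a,b\in F_0$. Pick $s\in F_0\setminus\{a,b\}$, and let $A'$ be the submatrix of $A$ on $S\setminus\{s\}$. Then $e_{ab}(A')\ge e^0_{ab}(A)>-\infty$. Theorem~\ref{t-conv} gives $B'\le A'$, with the same graph as $A'$, and a real number $h$ such that $\max(h,(B')^n_{ab})$ is not ultimately periodic.

Extend $B'$ to a matrix $B$ on $S$ by setting $B_{ss}:=0$ and, for $k\ne s$, $B_{ks}:=A_{ks}$ and $B_{sk}:=A_{sk}-t$. Here $t>0$ is chosen so that $A^*_{ab}-t<h$. Then $B$ is irreducible, $\rho(B)=0$, the node $s$ is critical, and $B\le A$ except perhaps at $(s,s)$. The paths from $a$ to $b$ through $s$ have weight less than $h$. So $\max(h,B^n_{ab})=\max(h,(B')^n_{ab})$, and $B$ is not cyclic.
\end{proof}

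\begin{proof}[Proof of Theorem~\ref{t-stable}]
Let $\mathcal G$ be the set where $\rho_\infty<\rho$. A perturbation of size $\varepsilon$ changes $\rho$ and $\rho_\infty$ by at most $\varepsilon$, so $\mathcal G$ is open. Given $A\in\mathcal I$, let $F$ be the node set of a circuit of mean greater than $\rho(A)-\varepsilon$. Then $B:=A+\varepsilon\one_F$ satisfies $\rho(B)>\rho(A)\ge\rho_\infty(B)$. So $\mathcal G$ is dense.

Let $A\in\mathcal G$, with $\rho(A)=0$. Choose $A':=A-t\one_F$ with $\lambda:=\rho(A')<0$. If $F_0\supset F$, any $F_0$-excursion $q$ from $a$ to $b$ satisfies
\[
|q|_A\le t+|q|_{A'}\le t+\lambda|q|+(A'-\lambda)^*_{ab},
\]
and the last term is real by irreducibility. Hence $e^0_{ab}(A)=-\infty$, and $A$ has Property \PE\ by Lemma~\ref{l-exc}. Next, an elementary circuit $c$ with $r$ nodes in $F$ satisfies $|c|_A\le\lambda|c|+tr$. If its mean exceeds $\lambda/2$, it therefore meets $F$ and has length less than $2t|F|/|\lambda|$. Take a sequence of such circuits with means tending to $0$. Their weights tend to $0$, and some node of $F$ lies on infinitely many terms of the sequence. This node is recurrent, so $A$ is cyclic by Theorem~\ref{t-cyc}.

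Finally, let $\rho_\infty(A)=\rho(A)=0$ and $\varepsilon>0$. Put $F_0:=\emptyset$. Choose successively a circuit $c_m$ of mean at least $-1/m$ for $A-\one_{F_{m-1}}$, and let $F_m$ be the union of $F_{m-1}$ and its nodes. As $\rho(A)=0$, the proportion of the arcs of $c_m$ that start in $F_{m-1}$ is at most $1/m$. Set $\eta:=\varepsilon/m$ on $F_m\setminus F_{m-1}$, and $\eta:=\varepsilon$ outside all the $F_m$. For $B_0:=A-\eta$, the mean of $c_m$ is at least $-(1+2\varepsilon)/m$. Thus $\rho(B_0)=0$.

Fix a node $i$ and take $j=i$. If $h(B_0)=-\infty$, then $(B_0)^n_{ii}$ tends to $-\infty$ but is finite infinitely often, so $B_0$ is not cyclic. Otherwise, let $B$ be given by Lemma~\ref{l-osc}. Then $h(B)$ is finite, which forces $\rho(B)=0$, and $B^n_{ii}$ is not ultimately periodic. In both cases there is a non-cyclic matrix within $2\varepsilon$ of $A$.
\end{proof}

\begin{remark}
These converses concern families of matrices. A single matrix may be cyclic without having Property \PE, as the zero-weight complete graph on an infinite set shows. We do not give a criterion for an individual matrix.
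\end{remark}

\section{Coupling times}\label{s-coupling}
Until Corollary~\ref{c-inf}, $A$ is an irreducible $N\times N$ matrix with $\rho(A)\in\R$. Let $T(A)$ be the least $T$ such that the sequence $(\tA^n)_{n\ge T}$ is periodic. The quantities $\|A\|$ and $\Delta$ are as in the introduction, with $\Delta:=+\infty$ if every circuit has a critical node. We call $A$ \emph{integer} if its finite entries are integers.

\begin{theorem}[Upper bounds]\label{t-upper}
We have
\[
T(A)\le N^2+\frac{(N+4)^2\,\|A\|}{8\Delta}.
\]
If $A$ is integer, then also
\[
T(A)\le N^2+\frac2{27}(N+1)^3\,\|A\|.
\]
\end{theorem}

\begin{theorem}[Lower bounds]\label{t-lower}
Let $N\ge3$.
\begin{enumerate}
\item[(a)] For all real $0<\Delta\le W$, there is a matrix $A$ with $\|A\|=W$ and gap $\Delta$ such that
\[
T(A)\ge\frac{N(N-2)\,W}{8\Delta}-N.
\]
\item[(b)] For every integer $W\ge1$, there is an integer matrix $A$ with $\|A\|\le W$ such that
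\[
T(A)\ge\frac2{27}(N+1)^3W-\frac23(N+1)W-N^2.
\]
\end{enumerate}
\end{theorem}

So the largest coupling time of an integer matrix with $\|A\|\le W$ differs from $\frac2{27}(N+1)^3W$ by at most $N^2+NW$. We do not determine it exactly.

To prove the upper bounds, we divert a long non-critical path to a critical circuit of length $g$. Its length must be preserved modulo $g$, and this is what can make the diversion cost as much as $N^2\|A\|$. We correct the length with the best circuit of the path itself, of length $\ell$ say. Only the residue modulo $d=\gcd(g,\ell)$ is then expensive to correct. For integer matrices the gap is at least $d/(g\ell)$, and the two factors $d$ cancel.

Adding a constant to $A$, we assume that its finite entries lie in $[0,W]$, where $W:=\|A\|$. Put $\lambda:=\rho(A)\in[0,W]$. The \emph{cost} of a path $p$ is
\[
\kappa(p):=\lambda|p|-|p|_A=-|p|_{\tA}.
\]
The cost of an arc lies between $-(W-\lambda)$ and $\lambda$. The cost of a circuit is nonnegative, and vanishes exactly when the circuit is critical. We fix an elementary critical circuit $c^*$, of length $g$.

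\begin{lemma}\label{l-detour}
Let $c$ be an elementary circuit of length $\ell$ without critical nodes. Put $d:=\gcd(g,\ell)$, $s:=g+\ell$, $x:=\lambda/W$, and
\[
U:=Wx(2N+2-s-sx),\qquad V:=Wx(N+2-sx).
\]
There is a circuit $D'$ that meets $c$ and $c^*$, has length divisible by $d$, and satisfies
\[
\kappa(D')\le d\,\kappa(c)+U+(d-1)V.
\]
\end{lemma}
\begin{proof}
Note that $W>0$, since $c$ is not critical, and that $s\le N$, since $c$ and $c^*$ are disjoint. Put $\theta:=Wx(1-x)$, so that
\[
U=s\theta+2(N+1-s)\lambda,\qquad V=s\theta+(N+2-s)\lambda.
\]
A segment of $c$ with $y$ arcs costs at most $\lambda y$. By considering the complementary segment, we see that it also costs at most $\kappa(c)+(W-\lambda)(\ell-y)$. Averaging these bounds with coefficients $1-x$ and $x$ shows that it costs at most $\kappa(c)+\ell\theta$. In the same way, a segment of $c^*$ costs at most $g\theta$.

Let $r$ be a path with fewest arcs from $c$ to $c^*$, and let $r'$ be one from $c^*$ to $c$. They are elementary and have no interior node on $c$ or $c^*$. So each has at most $N+1-s$ arcs. Let $D$ be the circuit formed by $r$, a segment of $c^*$, $r'$, and a segment of $c$. The two segments are taken elementary, possibly of length $0$. Then $\kappa(D)\le\kappa(c)+U$.

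Let $Z$ be an elementary circuit made of arcs of $D$. At each node of the two segments, exactly one arc of $D$ enters and exactly one leaves. So $Z$ contains each segment entirely or avoids it. The other arcs of $Z$ have distinct initial nodes. Each of these nodes is either outside $c$ and $c^*$, or is the initial node of $r$ or of $r'$. There are thus at most $N+2-s$ such arcs, and $\kappa(Z)\le\kappa(c)+V$.

Split $d-1$ further copies of $D$ into elementary circuits. By the pigeonhole principle, we can discard families of total length divisible by $d$ until at most $d-1$ circuits remain. Insert these into $D$. The resulting circuit $D'$ has length congruent to $d|D|$, hence to $0$, modulo $d$, and its cost is as stated.
\end{proof}

\begin{prop}\label{p-divert}
Let $p$ be a path from $i$ to $j$ of length $n\ge N$ without critical nodes. Let $\mu>0$ be the least mean cost of a circuit made of arcs of $p$. Put $Y:=(N+4)^2W/(8\mu)$; if $A$ is integer, one may take $Y:=\frac2{27}(N+1)^3W$ instead. If $n\ge N^2-1+Y$, there is a path $p'$ from $i$ to $j$ that meets $c^*$ and satisfies $|p'|\equiv n\bmod g$ and $\kappa(p')\le\kappa(p)$.
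\end{prop}
\begin{proof}
Let $c$ be an elementary circuit attaining $\mu$, and use the notation of Lemma~\ref{l-detour}. Thus $\kappa(c)=\ell\mu$. The path $p$ has at most $N-g$ distinct nodes. By Lemma~\ref{l-reduce}, deleting circuits from it gives a path $\hat p$ that meets $c$, with $|\hat p|\equiv n\bmod d$ and $|\hat p|\le(d+1)(N-g)-1$. The deleted circuits have mean cost at least $\mu$, so
\[
\kappa(\hat p)\le\kappa(p)-\mu(n-|\hat p|).
\]
Since $d=\gcd(g,\ell)$ divides $n-|\hat p|-|D'|$, there is $m\in\{1,\dots,g/d\}$ such that $|\hat p|+|D'|+m\ell\equiv n\bmod g$. Insert $m$ copies of $c$ into $\hat p$, and then insert $D'$. The path $p'$ obtained meets $c^*$ and has length congruent to $n$ modulo $g$. Moreover,
\[
\kappa(p')-\kappa(p)\le\mu\big(|\hat p|+(d+g/d)\ell-n\big)+U+(d-1)V.
\]
We have $d\le g$, $d+g/d\le g+1$ and $\ell\le N-g$. Therefore
\[
|\hat p|+(d+g/d)\ell\le2(g+1)(N-g)-1\le N^2-1.
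\]
The last inequality follows from $2(g+1)(N-g)\le(N+1)^2/2$ when $N\ge3$, and is an equality when $N=2$. It remains to prove that
\[
U+(d-1)V\le\mu Y.
\]
Observe that $V\le U\le2V$, because $s\le N$ and $0\le x\le1$.

For the first choice of $Y$, we use $d\le s/2$:
\[
U+(d-1)V\le(d+1)V\le\frac W2(sx+2)(N+2-sx)\le\frac{(N+4)^2W}{8}.
\]

Suppose now that $A$ is integer. Then $g\kappa(c)=\ell|c^*|_A-g|c|_A$ is a positive multiple of $d$, so $\mu\ge d/(g\ell)$. Using $g\ell\le s^2/4$ and the inequality of arithmetic and geometric means, we get
\[
\frac{U+(d-1)V}{\mu}\le g\ell\,U\le\frac W4\cdot s\cdot sx\cdot(2N+2-s-sx)\le\frac W4\Big(\frac{2N+2}{3}\Big)^3.
\]
The right-hand side is $\frac2{27}(N+1)^3W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-upper}]
Let $n$ be at least the integer part of the bound under consideration. We claim that $\tA^n_{ij}=\max_kQ^k_{ij}(n)$, where $k$ runs over the critical nodes and $Q^k$ is computed for $\tA$. This suffices, since the right-hand side is periodic in $n$.

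Each critical node lies on an elementary critical circuit, and $n\ge N^2$. So Lemma~\ref{l-pump} gives $\tA^n_{ij}\ge Q^k_{ij}(n)$. Conversely, let $p$ be a path from $i$ to $j$ of length $n$. If it visits a critical node $k$, then $|p|_{\tA}\le Q^k_{ij}(n)$. If not, Proposition~\ref{p-divert} applies, because $\mu\ge\Delta$. It gives $|p|_{\tA}\le|p'|_{\tA}\le Q^k_{ij}(n)$ for some node $k$ of $c^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-lower}]
Both matrices will have a critical circuit $c^*$, a circuit $c$ of length $\ell$ and mean cost $\Delta$, a node $u$ of $c$, and a number $C>0$, with the following property. A circuit at $u$ whose length $n$ is a multiple of $\ell$ costs at least $C$ if it meets $c^*$, and at least $n\Delta$ if it does not.

For multiples $n$ of $\ell$, it follows that $\tA^n_{uu}=-n\Delta>-C$ when $n\Delta<C$, and that $\tA^n_{uu}\le-C$ otherwise. The values of the first kind do not recur at large multiples of $\ell$. Hence
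\begin{equation}\label{e-low}
T(A)>C/\Delta-\ell.
\end{equation}

(a) Let $\ell:=\lfloor(N+1)/4\rfloor$. Take disjoint circuits $c^*$ and $c$ of length $\ell$, with arcs of weight $W$ and $W-\Delta$ respectively. Add a circuit $Z$ of length $2\ell+1$, with arcs of weight $0$, that meets $c$ only at $u$ and meets $c^*$ in exactly one node. This uses $4\ell-1$ nodes. To reach $N$ nodes, add copies of a node of $Z$ outside $c$ and $c^*$, each with the same predecessor and successor.

The elementary circuits are $c$, $c^*$ and the copies of $Z$. So $\rho(A)=W$ and the gap is $\Delta$. A circuit at $u$ that avoids $c^*$ is a repetition of $c$. One that meets $c^*$ and has length divisible by $\ell$ contains a positive multiple of $\ell$ copies of $Z$, since $|Z|\equiv1\bmod\ell$. We can therefore take $C=\ell(2\ell+1)W\ge N(N-2)W/8$, and \eqref{e-low} gives the result.

(b) Let $\ell:=\lfloor(N+1)/3\rfloor$ and $g:=\ell+1$. Take disjoint circuits $c^*$ and $c$ of lengths $g$ and $\ell$. In each, one arc has weight $W-1$ and the others have weight $W$. Join $u$ to a node of $c^*$ by a chain of $N-2\ell\ge1$ edges, each giving two opposite arcs of weight $0$. There are $N$ nodes in all.

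We have $\lambda=W-1/g\ge1/2$. The circuit $c$ has mean cost $\Delta=1/(g\ell)$, and the circuits of length $2$ in the chain have mean cost $\lambda\ge\Delta$. A circuit at $u$ that meets $c^*$ crosses every edge of the chain in both directions. We can therefore take $C=2(N-2\ell)\lambda$, and \eqref{e-low} gives
\[
T(A)>2\ell(\ell+1)(N-2\ell)W-2\ell(N-2\ell)-\ell\ \ge\ 2\ell(\ell+1)(N-2\ell)W-N^2.
\]
Put $z:=(N+1)/3$ and $y:=\ell+1/2$, so that $|y-z|\le1/2$. Then
\[
2\ell(\ell+1)(N-2\ell)=2z^3-2(y-z)^2(z+2y)-\tfrac12(3z-2y)\ge2z^3-2z.
\]
This is the required estimate.
\end{proof}

\begin{remark}
Cubic lower bounds were already obtained, without this constant, by Even and Rajsbaum \cite{er} and in \cite{cfn}. The graph in (b) is a variant of theirs, and the one in (a) is in the spirit of the example of \cite{ha}.
\end{remark}

\begin{remark}
The bounds of \cite{ha,mns} allow gaps larger than $\Delta$, and so does ours. Let $B$ be any of the three subordinate matrices of \cite{mns}; its arcs avoid the critical nodes. It is shown there that, for $n\ge(N-1)^2+1$, the matrix $\tA^n$ is the maximum of its periodic regime and of $(B-\rho(A))^n$. The paths of $G(B)$ have $\mu\ge\rho(A)-\rho(B)$. By Proposition~\ref{p-divert}, the first bound of Theorem~\ref{t-upper} therefore holds with $\rho(A)-\rho(B)$ in place of $\Delta$.
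\end{remark}

We now return to an arbitrary set $S$.

\begin{corollary}[Coupling times of infinite matrices]\label{c-inf}
Let $A$ be as in Theorem~\ref{t-cyc}, with a recurrent node. Fix $i,j$, and let $\beta$ satisfy \eqref{e-beta} for $\tA$. There is a finite irreducible matrix $M$ satisfying \eqref{e-model} for $\tA$, and for any such $M$, formula \eqref{e-formula} holds for all $n\ge T(M)$. If $A$ is integer, one can take for $M$ a finite principal submatrix $\tA_{JJ}$, and then
\[
n_{ij}\le|J|^2+\frac2{27}(|J|+1)^3\,\|A_{JJ}\|.
\]
\end{corollary}
\begin{proof}
Choose $F\ni i,j$ and $L$ with $E_{ij}(F,L)\le\beta$ for $\tA$. Increase $L$ until any two nodes of $F$ are joined by a non-escaping path. Then $F$ lies in one strongly connected component of the finite model, and the restriction of the model to this component satisfies \eqref{e-model}. If $A$ is integer, each finite $w_s(a,b)$ is attained by an excursion. Let $J$ consist of $F$ and the nodes of one such excursion for each triple $(a,b,s)$. Then $\tA_{JJ}$ is irreducible and also satisfies \eqref{e-model}.

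Let $M$ be any finite irreducible matrix satisfying \eqref{e-model}. By \eqref{e-beta}, we have $M^n_{ij}=\tA^n_{ij}$ for large $n$, which forces $\rho(M)=0$. The sequence $M^n_{ij}$ is therefore periodic for $n\ge T(M)$. For these $n$, it exceeds $\beta$ if $n\in P$ and equals $-\infty$ if not. By \eqref{e-model} and \eqref{e-beta}, it coincides with $\tA^n_{ij}$ for all $n\ge T(M)$. Both sides of \eqref{e-formula} are thus periodic from $T(M)$ on, and they agree for large $n$, so they agree from $T(M)$ on. The last bound is Theorem~\ref{t-upper} applied to $A_{JJ}$.
\end{proof}

\end{document}
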